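\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\wA}{\widehat{A}}
\newcommand{\ag}[1]{\langle#1\rangle}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Convergence Rates and Percolation Estimates\\ in Quasi-Periodic Homogenization without Ellipticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
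We study the homogenization of the Neumann problem in a superlevel set of a H\"older continuous quasi-periodic function on $\R^d$. No connectedness, boundary regularity or extension property is assumed. Under a Diophantine condition, satisfied by almost every frequency matrix and by all algebraic ones, we prove an algebraic rate of convergence for every level outside a set of Hausdorff dimension zero. We also obtain power-law bounds for the size of the clusters and for the effective conductivity near the percolation threshold, in every dimension. The proofs rest on a Poincar\'e inequality with polynomial loss on arbitrary open subsets of the torus, for which our Diophantine condition is necessary and sufficient.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the rate of homogenization for the Neumann problem
\begin{equation}\label{NP}
-\dv\big(A(\theta+\omega x/\e)\nabla u\big)+u=f \quad\text{in }\Omega_\e^\theta,
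\qquad \frac{\partial u}{\partial\nu_A}=0\quad\text{on }\partial\Omega_\e^\theta,
\end{equation}
in the quasi-periodically perforated domain
\begin{equation}\label{domain}
\Omega_\e^\theta=\big\{x\in\R^d:\ F(\theta+\omega x/\e)>c\big\}.
\end{equation}
Here $\omega$ is a real $n\times d$ matrix of rank $d<n$, the point $\theta\in\T^n=\R^n/\Z^n$ is the phase, and $c\in\R$ is the level. We assume that, for some $\alpha\in(0,1]$ and $\mu>0$,
\begin{equation}\label{coef}
F\in C^{0,\alpha}(\T^n;\R),\qquad A\in C^{0,\alpha}(\T^n;\R^{d\times d}),\qquad A=A^T,\qquad \mu I\le A\le\mu^{-1}I .
\end{equation}
Nothing more is required of $F$. We extend the solution by $f$ into the holes. Thus $u_\e^\theta$ is, by definition, the minimizer of
\begin{equation}\label{energy}
\cE^{\theta,c}(u)=\int_{\Omega_\e^\theta}A(\theta+\omega x/\e)\nabla u\cdot\nabla u\,dx+\int_{\R^d}|u-f|^2\,dx
\end{equation}
among the functions $u\in L^2(\R^d)$ whose restrictions to $\Omega_\e^\theta$ lie in $H^1(\Omega_\e^\theta)$. In other words, the coefficient is $1_{\{F>c\}}A$, and it may vanish on a set of positive density.

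For uniformly elliptic coefficients, the quantitative theory of almost-periodic homogenization began with Kozlov \cite{K79}. It was developed in \cite{S15,AS16,AGK16} and was extended by Shen and Zhuge \cite{SZ18} to systems with bounded measurable coefficients that are almost-periodic in the sense of Weyl. Uniform Lipschitz estimates and sharp corrector bounds for quasi-periodic coefficients were recently obtained in \cite{NWXZ}. In all of these works ellipticity is what makes solutions depend continuously on translations of the coefficients. For (\ref{NP}) this continuity is lost, since an arbitrarily small change of phase may open or close a neck.

Perforated domains are well understood in two other settings. In the periodic case connectedness suffices for homogenization \cite{ACDP,Z96}. In the random case there are general qualitative theorems \cite{Z93,ZP06}, and extension operators can be built under statistical assumptions on the geometry \cite{H21}. Algebraic rates are known on supercritical Bernoulli clusters \cite{AD18}, and homogenization at high contrast occurs at a polynomial length scale for media with a finite range of dependence \cite{AKL}. The domain (\ref{domain}) offers neither a period cell nor independence. It may contain arbitrarily thin necks, arbitrarily large bounded components, parallel channels, or several interpenetrating networks. Already for $d=2$, describing such sets is the subject of Novikov's problem \cite{DMN}. To our knowledge, no convergence rate for (\ref{NP}) was known without assumptions on this geometry.

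Our only further assumptions are on the frequencies. The first is irrationality,
\begin{equation}\label{irr}
\omega^Tk\neq0\quad\text{for all }k\in\Z^n\setminus\{0\}.
\end{equation}
The second is that there exist $\kappa,\tau>0$ such that, for all $H\ge1$ and all $k_1,\dots,k_{n-d}\in\Z^n$ with $|k_l|\le H$,
\begin{equation}\label{D}
\det(\omega,k_1,\dots,k_{n-d})=0\qquad\text{or}\qquad|\det(\omega,k_1,\dots,k_{n-d})|\ge\kappa H^{-\tau}.
\end{equation}
Condition (\ref{D}) holds for almost every $\omega$, and for every $\omega$ with algebraic entries (Remark \ref{rmk-D}). In particular it covers the frequencies of pentagonal and icosahedral quasicrystals.

Different components of $\Omega_\e^\theta$ do not communicate. The homogenized matrix is therefore a function $\wA_c(\theta)\ge0$ on the torus, constant along each component. We define it in Section 2, together with the matrix $\Psi(\theta)$ of corrector gradients. The limit $u_0(x,\theta)$ solves, for a.e.\ $\theta$,
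\begin{equation}\label{limit}
-\dv_x\big(\wA_c(\theta)\nabla_xu_0\big)+u_0=f\quad\text{in }\R^d.
\end{equation}
For a function $g(x,\theta)$ we write $[g]_\e^\theta(x)=g(x,\theta+\omega x/\e)$, and $\ag{g}$ for the mean over $\T^n$. Our main result is the following.

\begin{thm}\label{main-1}
Suppose that (\ref{coef}), (\ref{irr}) and (\ref{D}) hold. There is a set $\mathcal N\subset\R$ of Hausdorff dimension zero with the following property. If $c\notin\mathcal N$, there exist $C,\gamma,\gamma'>0$ such that, for all $f\in H^1(\R^d)$ and $0<\e<1$,
\begin{equation}\label{rate-mean}
\int_{\T^n}\Big\{\big\|u_\e^\theta-[u_0]_\e^\theta\big\|^2_{L^2(\R^d)}
+\big\|\nabla u_\e^\theta-[(I+\Psi)\nabla_xu_0]_\e^\theta\big\|^2_{L^2(\Omega_\e^\theta)}\Big\}\,d\theta
\le C\e^{2\gamma}\|f\|^2_{H^1}.
\end{equation}
Moreover, for every $\theta\in\T^n$,
\begin{equation}\label{rate-all}
\big\|u_\e^\theta-[u_{0,\delta}]_\e^\theta\big\|_{L^2(\R^d)}+\big\|u_\e^\theta-\ag{u_0}\big\|_{H^{-1}(\R^d)}\le C\e^{\gamma}\|f\|_{H^1},
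\end{equation}
where $u_{0,\delta}(x,\theta)=\fint_{B(0,\delta)}u_0(x,\theta+h)\,dh$ and $\delta=\e^{\gamma'}$. For almost every $c$, the exponents $\gamma$ and $\gamma'$ depend only on $n$, $\tau$ and $\alpha$.
\end{thm}

The averaging in (\ref{rate-all}) is needed because $u_0$ is only measurable in $\theta$. Some levels have to be excluded; see Remark \ref{rmk-exceptional}. An estimate valid at every level is given in Theorem \ref{thm-every}, and an algebraic rate for the approximate correctors in Theorem \ref{thm-corrector}.

The main tool is an inequality that involves only $\omega$. We identify sets and functions on $\T^n$ with periodic ones on $\R^n$. Let $E=\omega\R^d$, and let $D=\omega^T\nabla$ be the gradient along the \emph{leaves} $y+E$. For $U\subset\T^n$, write $y\sim_Uy'$ if $y$ and $y'$ are joined by a path in $U\cap(y+E)$. The classes of this relation are called the \emph{leafwise components} of $U$. Set
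\[
\osc_U\phi=\sup\big\{|\phi(y)-\phi(y')|:\ y\sim_Uy'\big\},\qquad U^\delta=\{y:\ \dist(y,U)<\delta\}.
\]

\begin{thm}\label{main-2}
Suppose that (\ref{D}) holds. There exist $\nu=\nu(n,\tau)$, $C>0$, and a nonnegative $\zeta\in C_0^\infty(B(0,1))$ of integral one, such that the smoothing operator $S_\delta\phi=\delta^{-n}\zeta(\cdot/\delta)*\phi$ satisfies
\begin{equation}\label{Poincare}
\osc_U(S_\delta\phi)\le C\delta^{-\nu}\|D\phi\|_{L^2(U^\delta)}
\end{equation}
for every open set $U\subset\T^n$, every $0<\delta\le1$, and every $\phi\in L^2(\T^n)$ with $D\phi\in L^2(U^\delta)$. Conversely, if (\ref{Poincare}) holds for some $\nu$, $C$ and $\zeta$, then (\ref{D}) holds for some $\kappa$ and $\tau$.
\end{thm}

For $U=\T^n$, (\ref{Poincare}) is the classical small divisor estimate, proved by Fourier series. The point here is that the constants do not depend on $U$. The inequality also gives quantitative information on percolation. For an open set $U$, let $\ag{\wA_U}$ be its effective conductivity, given by (\ref{mean-A}). Let $c_*$ be the supremum of the levels $c$ for which $\{F>c\}$ has an unbounded leafwise component.

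\begin{thm}\label{main-3}
Suppose that (\ref{coef}) and (\ref{D}) hold. There exist $\nu=\nu(n,\tau,\alpha)$ and $C>0$ such that the following hold.
\begin{enumerate}
\item[(i)] If $U$ is open, $y\sim_Uy+\omega x$, $p\in\R^d$ and $0<\delta\le1$, then
\begin{equation}\label{width}
|p\cdot x|\le C\delta^{-\nu}\Big\{|p|+|x|\,\big(\ag{\wA_{U^\delta}}p\cdot p\big)^{1/2}\Big\}.
\end{equation}
\item[(ii)] For $0<t\le1$, every leafwise component of $\{F>c_*+t\}$ has diameter at most $Ct^{-\nu}$, and
\[
\wA_{c_*+t}=0,\qquad |\ag{\wA_{c_*-t}}|\ge C^{-1}t^{\nu}.
\]
\item[(iii)] For $\lambda\ge1$, the homogenized matrix $\wA^{\,\lambda}$ of the coefficient $e^{\lambda F}A$ satisfies
\[
C^{-1}\lambda^{-\nu}e^{\lambda c_*}\le|\wA^{\,\lambda}|\le C\lambda^{\nu}e^{\lambda c_*}.
\]
\end{enumerate}
\end{thm}

Part (ii) says that the critical exponents for the cluster size and for the conductivity are finite in every dimension. Maltsev \cite{M25,M26} studied the size of closed level lines near the threshold for special bilayer potentials in the plane, with explicit exponents. Part (iii) is the critical path law of \cite{AHL}, with a polynomial error; see Kozlov \cite{K89} for asymptotics of this type in homogenization. Our exponents are far from optimal, and we treat neither bounded domains nor large-scale regularity.

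The paper is organized as follows. Section 2 sets up the homogenized problem. Section 3 contains the main idea. A long path in a leaf keeps returning close to phases that it has already visited, and a function that changes little along the path must be nearly constant in the directions of these returns. We turn this observation into an estimate by induction on the dimension spanned by the returns, with no control on the length of the path. The dimension of the space of cycles plays a similar role in the study of vector addition systems \cite{LS19}. In Section 4 we remove an error term by a smoothing iteration in the manner of Moser \cite{Mo66} and prove Theorem \ref{main-2}.

Sections 5 and 6 are devoted to Theorem \ref{main-1}. By (\ref{Poincare}), the $\e$-problem at the level $c$ lies between the limit problems at the levels $c\pm t$, up to an error of order $t+\e t^{-\nu}$. This change of level is the analogue of sprinkling in percolation \cite{GM90}. Since the energies are monotone in $c$, it costs little at most levels. Theorem \ref{main-3} is proved in Section 7.

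Unless stated otherwise, $C$ denotes a constant that depends only on $\omega$, $\kappa$, $\tau$, $\mu$, $\alpha$ and the H\"older norms of $F$ and $A$. We write $|z|_A^2=Az\cdot\bar z$.

\section{Quasi-periodic homogenization in perforated domains}

Let $U\subset\T^n$ be open. Functions may be complex-valued, and derivatives are taken in the sense of distributions in $U$. Define
\[
H(U)=\{\phi\in L^2(\T^n):\ D\phi\in L^2(U)\},\qquad
\cI(U)=\{\phi\in H(U):\ D\phi=0\text{ in }U\},
\]
and let $\cV(U)$ be the closure of $\{D\phi:\phi\in H(U)\}$ in $L^2(U;\mathbb C^d)$. By Fubini's theorem, $D\phi$ may be computed leaf by leaf. Hence $\cI(U)$ consists of the $L^2$ functions that, on a.e.\ leaf, are a.e.\ constant on each leafwise component of $U$. The orthogonal projection $P$ onto $\cI(U)$ is therefore a conditional expectation. Also, $D(g\phi)=gD\phi$ for bounded $g\in\cI(U)$, so that $g\cV(U)\subset\cV(U)$.

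For $p\in\R^d$, let $\psi_p=\Psi p$ be the minimizer of $\int_U|p+\psi|_A^2$ over $\psi\in\cV(U)$. The homogenized matrix is
\[
\wA_U=P\big(1_U\,(I+\Psi)^TA\,(I+\Psi)\big).
\]
It vanishes outside $U$, since $1_U\in\cI(U)$. Its mean is given by
\begin{equation}\label{mean-A}
\ag{\wA_U}p\cdot p=\inf_{\phi\in H(U)}\int_U|p+D\phi|_A^2,
\end{equation}
and increases with $U$. We put $U_c=\{F>c\}$ and $\wA_c=\wA_{U_c}$. Equation (\ref{limit}) is solved by the Fourier multiplier $(1+\wA_c(\theta)\xi\cdot\xi)^{-1}$. A limit problem of this form is what stochastic two-scale convergence leads one to expect; cf.\ \cite{ZP06}.

\begin{lem}\label{lem-A}
We have $0\le\wA_U\le\mu^{-1}I$. If $\phi\in\cI(U)$ and $\psi\in\cV(U)$, then $\phi\psi_p\in\cV(U)$ and
\begin{equation}\label{orth}
\int_U|\phi p+\psi|_A^2=\int_{\T^n}(\wA_Up\cdot p)\,|\phi|^2+\int_U|\psi-\phi\psi_p|_A^2.
\end{equation}
Furthermore, $\wA_U=0$ a.e.\ on the union of the bounded leafwise components of $U$.
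\end{lem}

\begin{proof}
Suppose first that $\phi$ is bounded. Then $\bar\phi(\psi-\phi\psi_p)\in\cV(U)$, and $A(p+\psi_p)$ is orthogonal to $\cV(U)$. This gives (\ref{orth}). Taking $\psi=0$, we find that $\wA_U\le\mu^{-1}I$ and $\|\phi\psi_p\|_{L^2(U)}\le C|p|\,\|\phi\|_{L^2}$. The general case follows by truncation.

For $y\in U$, let $\ell(y)$ be the diameter of the leafwise component of $y$, and let
\[
g(y)=\sup\{p\cdot x:\ y\sim_Uy+\omega x\}.
\]
Both functions are lower semicontinuous, because a path in an open set stays in it after a small translation. Let $\phi\in\cI(U)$ be the indicator of $\{y\in U:\ell(y)\le j\}$. Then $\phi g$ is bounded and $D(\phi g)=-\phi p$. By (\ref{orth}) with $\psi=-\phi p$, we obtain $\wA_Up\cdot p=0$ a.e.\ on $\{\ell\le j\}$.
\end{proof}

If (\ref{irr}) holds and a.e.\ leaf contains exactly one unbounded component, then $\wA_U$ is a constant matrix on these components, by ergodicity. In that case (\ref{limit}) is a single homogenized equation on the infinite cluster, and $u_0=f$ elsewhere.

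We next record two consequences of (\ref{D}). Denote the columns of $\omega$ by $\omega_1,\dots,\omega_d$.

\begin{lem}\label{lem-D}
Suppose that (\ref{D}) holds.
\begin{enumerate}
\item[(i)] If $H\ge1$, $k_1,\dots,k_r\in\Z^n$ and $|k_l|\le H$, then $|\omega_1\wedge\dots\wedge\omega_d\wedge k_1\wedge\dots\wedge k_r|$ is either zero or at least $\kappa H^{-\tau}$.
\item[(ii)] If (\ref{irr}) also holds and $0<\delta\le1$, then every point of $\T^n$ is within $\delta$ of $\omega z$ for some $z\in\R^d$ with $|z|\le C\delta^{-\tau-2n}$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), complete the vectors to a basis of $\R^n$ with coordinate vectors, and use Hadamard's inequality.

For (ii), let $k\in\Z^n\setminus\{0\}$. The hyperplane $k^\perp$ is spanned by integer vectors of length at most $|k|$, and it does not contain $E$. Hence $n-d$ of these vectors complete $\omega_1,\dots,\omega_d$ to a basis. Only the $\omega_j$ have a component along $k$, so the determinant of this basis is at most $C|\omega^Tk|\,|k|^{n}$. By (\ref{D}), $|\omega^Tk|\ge C^{-1}|k|^{-\tau-n}$.

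Now take a smooth bump function $g$ of mean one, supported in the given ball of radius $\delta$, with $|\hat g(k)|\le C_N(1+\delta|k|)^{-N}$ for all $N$. The average of $g(\omega z)$ over $z\in[-T,T]^d$ differs from $1$ by at most
\[
CT^{-1}\sum_{k\ne0}|\hat g(k)|\,|\omega^Tk|^{-1}\le CT^{-1}\delta^{-\tau-2n}.
\]
It is therefore nonzero when $T$ is a large multiple of $\delta^{-\tau-2n}$.
\end{proof}

\begin{rmk}\label{rmk-D}
The determinant in (\ref{D}) is a linear combination of the $d\times d$ minors of $\omega$, with integer coefficients of size $O(H^{n-d})$. If the entries of $\omega$ are algebraic, (\ref{D}) is thus a case of Liouville's inequality. Next, a nonzero integer polynomial of degree $d$ is smaller than $t$ in modulus on a subset of measure $O(t^{1/d})$ of a fixed box. The Borel--Cantelli lemma then gives (\ref{D}) for a.e.\ $\omega$, with $\tau$ depending only on $n$.
\end{rmk}

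\section{An estimate along long paths}

Throughout this section and the next we assume (\ref{D}), except in the converse part of Theorem \ref{main-2}. The goal of this section is the following inequality.

\begin{thm}\label{thm-path}
Let $\nu_0=n^2(1+\tau)$ and let $N\ge2$ be an integer. For every $U\subset\T^n$, $0<\eta<1$ and $\phi\in C^\infty(\T^n)$,
\begin{equation}\label{path}
\osc_U\phi\le C_N\,\eta^{-\nu_0}\Big\{\sup_{U^{nN\eta}}|D\phi|+\eta^N\sup_{U^{nN\eta}}|\nabla^N\phi|\Big\}.
\end{equation}
\end{thm}

It is essential that $\nu_0$ does not depend on $N$. To prepare for the proof, partition $\R^n$ into half-open cubes of side $1/\lceil\sqrt n/\eta\rceil$, called \emph{cells}. They have diameter at most $\eta$ and fall into $M\le C\eta^{-n}$ classes modulo $\Z^n$.

A \emph{chain} is a finite sequence $y_0,\dots,y_\ell\in\R^n$ with $y_{a+1}-y_a\in E$ and $|y_{a+1}-y_a|\le\eta$. A pair of indices $a<b$ is a \emph{return} if the cell of $y_b$ is the translate of the cell of $y_a$ by some $k_{ab}\in\Z^n$. In that case we set $s_{ab}=y_b-y_a-k_{ab}$, so that
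\begin{equation}\label{return}
|s_{ab}|\le\eta,\qquad s_{ab}+k_{ab}\in E.
\end{equation}
For an interval $I$ of indices, let $W(I)$ be the linear span of the vectors $k_{ab}$ over all returns in $I$, and let $Z(I)=E+W(I)$. Note that $s_{ab}\in Z(I)$ for these returns.

A \emph{move} in $I$ is one of the following:
\begin{itemize}
\item a step from $a$ to $a+1$, with displacement $y_{a+1}-y_a$;
\item a jump from $a$ to $b$ along a return, with displacement $s_{ab}$;
\item the reverse jump from $b$ to $a$, with displacement $-s_{ab}$.
\end{itemize}
Every move in $I$ from an index $i$ to an index $j$ has a displacement $z$ with
\begin{equation}\label{move}
z\in Z(I),\qquad|z|\le\eta,\qquad y_j\equiv y_i+z\pmod{\Z^n}.
\end{equation}
A \emph{route} is a succession of moves, and its displacement is the sum of their displacements.

\begin{lem}\label{lem-returns}
Let $I$ be an interval of indices of a chain, and let $r=\dim Z(I)-d$.
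\begin{enumerate}
\item[(i)] Any two indices $i\le j$ are joined by a route in $[i,j]$ with at most $2M$ moves, whose displacement differs from $y_j-y_i$ by a vector in $W([i,j])\cap\Z^n$.
\item[(ii)] $W(I)$ has a basis of integer vectors, each of which is the displacement of a closed route in $I$ with at most $4M$ moves.
\item[(iii)] There are $r$ returns in $I$, with displacements $s_1,\dots,s_r$, such that every $z\in Z(I)$ can be written as
\[
z=\omega x+\sum_{l=1}^r t_ls_l,\qquad\text{with}\quad|x|+\sum_{l=1}^r|t_l|\le CM^\tau|z|.
\]
\end{enumerate}
\end{lem}

\begin{proof}
For (i) we erase loops. From the current index, jump to the last index $b\le j$ whose cell is in the same class, unless we are already there. If $b<j$, step to $b+1$ and repeat. No class is used twice, so there are at most $2M$ moves. The displacement is $y_j-y_i$ minus the sum of the $k_{ab}$ over the jumps.

Let $i_0$ be the first index of $I$, and put $W_j=W([i_0,j])$ and $Z_j=E+W_j$. Suppose that $W_j\ne W_{j-1}$. Then $k_{aj}\notin W_{j-1}$ for some return $(a,j)$. If $(a',j)$ is another return, then $k_{aj}-k_{a'j}\in W_{j-1}$. Hence $W_j=W_{j-1}+\R k_{aj}$. Follow the route in (i) from $a$ to $j-1$, step to $j$, and jump back to $a$. This closed route has at most $2M+2\le4M$ moves. Its displacement $k'$ is an integer vector, and
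\begin{equation}\label{short}
|k'|\le4M,\qquad k'-k_{aj}\in W_{j-1}.
\end{equation}
The vectors $k'$ obtained at the successive jumps of $W_j$ prove (ii).

For (iii), retain only the $r$ indices $j$ at which $Z_j\ne Z_{j-1}$. Let $s_l$ and $k'_l$, $1\le l\le r$, be the corresponding vectors $s_{aj}$ and $k'$. At the $l$-th such index, (\ref{return}) and (\ref{short}) give
\[
s_l+k'_l\in Z_{j-1}=E+\operatorname{span}\{k'_1,\dots,k'_{l-1}\},\qquad k_l'\notin Z_{j-1}.
\]
By Lemma \ref{lem-D}(i), it follows that
\[
|\omega_1\wedge\dots\wedge\omega_d\wedge s_1\wedge\dots\wedge s_r|
=|\omega_1\wedge\dots\wedge\omega_d\wedge k'_1\wedge\dots\wedge k'_r|\ge\kappa(4M)^{-\tau}.
\]
Since $|s_l|\le1$, Cramer's rule gives (iii).
\end{proof}

The vectors $k_{ab}$ themselves may be arbitrarily long. The Diophantine condition was applied only to their short representatives $k'$.

\begin{proof}[\bf Proof of Theorem \ref{thm-path}]
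Let $G$ be the expression in braces in (\ref{path}). In this proof constants may depend on $N$. Two points $y\sim_Uy'$ are the endpoints of a chain contained in $U$; fix such a chain. Put $R_r=(n-d-r)N\eta$. All points considered below lie within $R_0+\eta<nN\eta$ of the chain. We prove the following statement by induction on $r=0,\dots,n-d$:
\begin{equation}\label{claim}
\text{if }\dim Z(I)\le d+r,\text{ then }|\phi(y_i+h)-\phi(y_j+h)|\le G_r\ \text{ for }i,j\in I,\ |h|\le R_r,
\end{equation}
where $G_{-1}=0$ and $G_r=CM^{1+\tau}(G+G_{r-1})$. The case $r=n-d$ gives (\ref{path}), since $n-d+1\le n$.

By the induction hypothesis we may assume that $\dim Z(I)=d+r$. It suffices to show that
\begin{equation}\label{grad}
|z\cdot\nabla\phi(y_i+h)|\le CM^\tau(G+G_{r-1})|z|\qquad\text{for }i\in I,\ z\in Z(I),\ |h|\le R_r+\eta.
\end{equation}
Indeed, by (\ref{move}), (\ref{grad}) and periodicity, each move in $I$ changes $\phi(y_i+h)$ by at most $CM^\tau(G+G_{r-1})$ when $|h|\le R_r$. Lemma \ref{lem-returns}(i) then gives (\ref{claim}).

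If $r=0$, then $Z(I)=E$ and (\ref{grad}) is clear. Let $r\ge1$ and fix $i\in I$. Among the intervals $J$ with $i\in J\subset I$ and $Z(J)=Z(I)$, choose a minimal one. Since $J\ne\{i\}$, we may remove from $J$ an endpoint other than $i$. By minimality, the induction hypothesis applies to the remaining interval. The removed step contributes at most $CG$, and so
\begin{equation}\label{onJ}
|\phi(y_a+h)-\phi(y_b+h)|\le G_{r-1}+CG\qquad\text{for }a,b\in J,\ |h|\le R_{r-1}.
\end{equation}
Let $(a,b)$ be a return in $J$ and let $s=s_{ab}$. By periodicity, $\phi(y_a+h+s)=\phi(y_b+h)$. Two applications of (\ref{onJ}) yield
\begin{equation}\label{diff}
|\phi(y_i+h+s)-\phi(y_i+h)|\le C(G+G_{r-1})\qquad\text{if }|h|,\,|h+s|\le R_{r-1}.
\end{equation}

To pass from differences to derivatives, we use the inequality
\[
|g'(0)|\le C\max_{0\le j\le N-2}|g(j+1)-g(j)|+C\sup_{[0,N-1]}|g^{(N)}| .
\]
It holds for polynomials of degree less than $N$ by interpolation, and in general by Taylor's formula. Apply it to $g(t)=\phi(y_i+h+ts)$ with $|h|\le R_r+\eta$. We have $|h+ts|\le R_{r-1}$ and $|g^{(N)}(t)|\le CG$ for $0\le t\le N-1$. Thus (\ref{diff}) gives
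\[
|s\cdot\nabla\phi(y_i+h)|\le C(G+G_{r-1}).
\]
This holds for every return in $J$. Since $Z(J)=Z(I)$ and $|D\phi|\le G$, estimate (\ref{grad}) follows from Lemma \ref{lem-returns}(iii) applied to $J$.
\end{proof}

\section{A Poincar\'e inequality on open subsets of the torus}

We now remove the last term in (\ref{path}). Fix a nonnegative $\varrho\in C_0^\infty(B(0,1))$ of integral one, and write $\varrho_\delta=\delta^{-n}\varrho(\cdot/\delta)$.

For an open set $V$ and a real function $\phi\in C(\T^n)$, define
\[
\phi^V(y)=\inf\{\phi(y'):\ y'\sim_Vy\}\quad\text{for }y\in V,\qquad\phi^V=\phi\quad\text{outside }V.
\]
This function is periodic and upper semicontinuous in $V$, and it is constant on each leafwise component of $V$. Thus
\begin{equation}\label{flat}
\phi^V\in\cI(V),\qquad0\le\phi-\phi^V\le\osc_V\phi.
\end{equation}
Complex functions are handled by separating real and imaginary parts.

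\begin{lem}\label{lem-step}
For all sufficiently small $\delta>0$, all $U\subset\T^n$ and all $\phi\in C^\infty(\T^n)$,
\begin{equation}\label{step}
\osc_U(\varrho_\delta*\phi)\le C\delta^{-2\nu_0}\sup_{U^{2\delta}}|D\phi|+C\delta\,\osc_{U^{2\delta}}\phi.
\end{equation}
\end{lem}

\begin{proof}
Let $V=U^{2\delta}$ and $g=\varrho_\delta*(\phi-\phi^V)$. Since $D(\varrho_\delta*\phi^V)=0$ in $U^\delta$, we have
\[
\osc_U(\varrho_\delta*\phi)=\osc_Ug,\qquad\sup_{U^\delta}|Dg|\le\sup_V|D\phi|.
\]
By (\ref{flat}), $|\nabla^Ng|\le C_N\delta^{-N}\osc_V\phi$. Fix $N\ge2\nu_0+1$ and apply Theorem \ref{thm-path} to $g$ with $\eta=\delta^2$. For small $\delta$ we have $nN\eta\le\delta$, and (\ref{step}) follows.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main-2}]
Consider the infinite convolution $\sigma=\varrho_{1/2}*\varrho_{1/4}*\cdots$. It is a smooth probability density supported in the unit ball, and its dilates satisfy $\sigma_\delta=\varrho_{\delta/2}*\sigma_{\delta/2}$.

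Let $\phi$ be smooth and put $\delta_j=2^{-j}\delta$. Define $V_0=U$ and $V_{j+1}=(V_j)^{\delta_j}$, so that $V_j\subset U^{2\delta}$ for all $j$. Let $O_j=\osc_{V_j}(\sigma_{\delta_j}*\phi)$. Lemma \ref{lem-step}, applied to $\sigma_{\delta_{j+1}}*\phi$ at the scale $\delta_j/2$, gives
\[
O_j\le C\delta_j^{-2\nu_0}\sup_{U^{3\delta}}|D\phi|+C\delta_j\,O_{j+1}.
\]
Choose $\delta_0\le1/4$ so small that the lemma applies and $C\delta_0\le2^{-2\nu_0-1}$. Since $O_j\le2\|\phi\|_\infty$, iteration shows that
\begin{equation}\label{sup-version}
\osc_U(\sigma_\delta*\phi)\le C\delta^{-2\nu_0}\sup_{U^{3\delta}}|D\phi|\qquad\text{for }0<\delta\le\delta_0.
\end{equation}
Now let $\zeta=\sigma_{\delta_0}*\varrho_{\delta_0}$, $0<\delta\le1$ and $\phi\in H(U^\delta)$. The smooth function $\phi_1=\varrho_{\delta_0\delta}*\phi$ satisfies $|D\phi_1|\le C\delta^{-n/2}\|D\phi\|_{L^2(U^\delta)}$ in $U^{3\delta_0\delta}$. Since $S_\delta\phi=\sigma_{\delta_0\delta}*\phi_1$, estimate (\ref{sup-version}) gives (\ref{Poincare}) with $\nu=2\nu_0+n/2$.

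For the converse, suppose that $\det(\omega,k_1,\dots,k_{n-d})\ne0$, where $|k_l|\le H$. Let $W$ be the span of the $k_l$ and let $v=|k_1\wedge\dots\wedge k_{n-d}|$, so that $1\le v\le H^{n-d}$. Distinct planes of the form $W+k$, $k\in\Z^n$, are at distance at least $1/v$. Let $\pi$ be the orthogonal projection onto $W^\perp$. The map $\pi\omega:\R^d\to W^\perp$ is invertible. Let $\lambda$ be its least singular value, and choose a unit vector $e\in W^\perp$ with $|\omega^Te|=\lambda$.

Put $\delta=1/(8v)$ and $U=(W+\Z^n)^\delta$. There is a smooth periodic function $\phi$ with $\phi(y)=e\cdot y$ whenever $\dist(y,W)<2\delta$. Then $|D\phi|=\lambda$ in $U^\delta$, and $S_\delta\phi(y)-e\cdot y$ is constant on $\{\dist(y,W)<\delta\}$. The segment from $0$ to the point $y\in E$ with $\pi y=\delta e/2$ lies in $U$. Hence (\ref{Poincare}) gives $\delta/2\le C\delta^{-\nu}\lambda$. Since
\[
|\det(\omega,k_1,\dots,k_{n-d})|=v\,|\det(\pi\omega)|\ge\lambda^d,
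\]
we obtain (\ref{D}) with $\tau=d(n-d)(1+\nu)$.
\end{proof}

We will mostly use the theorem in the following form: after smoothing, every potential field has a bounded potential.

\begin{cor}\label{cor-potential}
Let $U$ be open, $0<\delta\le1$ and $\psi\in\cV(U^\delta)$. There exists $\chi\in H(U)$ such that
\[
D\chi=S_\delta\psi\ \text{ in }U,\qquad\|\chi\|_{L^\infty(\T^n)}\le C\delta^{-\nu}\|\psi\|_{L^2(U^\delta)}.
\]
\end{cor}

\begin{proof}
If $\psi=D\phi$ with $\phi\in H(U^\delta)$, take $\chi=S_\delta\phi-(S_\delta\phi)^U$ and use (\ref{flat}) and (\ref{Poincare}). The general case follows by approximation and weak-$*$ compactness.
\end{proof}

\section{Estimates of approximate correctors}

From now on we assume (\ref{coef}) and (\ref{D}). A small translation on the torus can be paid for by a small change of level. For $0<t\le1$, put
\[
\delta(t)=(t/L)^{1/\alpha},\qquad L=1+[F]_{C^{0,\alpha}}.
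\]
If $|h|\le\delta=\delta(t)$, then
\begin{equation}\label{shift}
F(\theta+h)\ge F(\theta)-t,\qquad A(\theta+h)\le(1+Ct)A(\theta).
\end{equation}
In particular, $(U_c)^\delta\subset U_{c-t}$. By Jensen's inequality, for any vector field $G\in L^2(U_{c-t})$,
\begin{equation}\label{Jensen}
\int_{U_c}|S_\delta G|_A^2\le(1+Ct)\int_{U_{c-t}}|G|_A^2.
\end{equation}
Let $\nu$ be the exponent in Theorem \ref{main-2}, and set $\nu_1=\alpha^{-1}\max\{\nu,\tau+2n\}$.

To measure the cost of a change of level, define, for $\xi\in\R^d$,
\begin{equation}\label{m0}
m_0(\xi,c)=\min_{\phi\in\cI(U_c),\ \psi\in\cV(U_c)}\ \int_{\T^n}|\phi-1|^2+\int_{U_c}|i\xi\phi+\psi|_A^2.
\end{equation}
By (\ref{orth}), the minimum is attained at
\begin{equation}\label{minimizer}
\phi_0=\frac1{1+\wA_c\xi\cdot\xi},\qquad\psi_0=i\phi_0\Psi\xi,\qquad\text{and}\qquad
m_0(\xi,c)=\Big\langle\frac{\wA_c\xi\cdot\xi}{1+\wA_c\xi\cdot\xi}\Big\rangle.
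\end{equation}
Restricting competitors to a smaller set shows that $m_0(\xi,c)$ is nonincreasing in $c$. Thus
\[
\Theta(c)=\operatorname{tr}\ag{\wA_c}+\int_{\R^d}\frac{m_0(\xi,c)}{(1+|\xi|)^{d+1}}\,d\xi
\]
is bounded and nonincreasing. All our error estimates will be expressed through
\begin{equation}\label{rho}
\rho(c,t)=t+\big\{\Theta(c-t)-\Theta(c+t)\big\}^{1/(d+1)}.
\end{equation}

\begin{lem}\label{lem-rho}
For all $c\in\R$, $t>0$ and $\xi\in\R^d$,
\begin{equation}\label{gap}
m_0(\xi,c-t)-m_0(\xi,c+t)\le C(1+|\xi|)\rho(c,t),\qquad|\ag{\wA_{c-t}}-\ag{\wA_{c+t}}|\le C\rho(c,t).
\end{equation}
There is a set $\mathcal N$ of Hausdorff dimension zero such that, for each $c\notin\mathcal N$, there exist $\beta\in(0,1]$ and $C_c$ with
\begin{equation}\label{good}
\rho(c,t)\le C_c\,t^\beta\qquad\text{for }0<t\le3.
\end{equation}
For a.e.\ $c$ one may take $\beta=1/(d+1)$.
\end{lem}

\begin{proof}
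The second estimate in (\ref{gap}) holds because a nonnegative matrix is bounded by its trace. For the first, let $g(\xi)\in[0,1]$ be the difference in question. By (\ref{minimizer}) and $|\wA_c\xi|^2\le\mu^{-1}\wA_c\xi\cdot\xi$, the function $g$ has Lipschitz constant at most $C$. Hence $g\ge g(\xi)/2$ on the ball of radius $g(\xi)/C$ about $\xi$. Integrating over this ball gives
\[
g(\xi)^{d+1}(1+|\xi|)^{-d-1}\le C\{\Theta(c-t)-\Theta(c+t)\}.
\]

For $s>0$, let $\mathcal N_s$ be the set of $c$ at which $\limsup_{t\to0}t^{-s}\{\Theta(c-t)-\Theta(c+t)\}>1$. Since $\Theta$ is bounded and monotone, the Vitali covering lemma shows that $\mathcal N_s$ has finite $s$-dimensional Hausdorff measure. We take $\mathcal N=\bigcap_{s>0}\mathcal N_s$. The last assertion follows from the a.e.\ differentiability of $\Theta$.
\end{proof}

For $T\ge1$ and $|p|=1$, the approximate corrector $\chi_T\in H(U_c)$ is the minimizer of
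\begin{equation}\label{chiT}
\int_{U_c}|p+D\chi|_A^2+T^{-2}\int_{\T^n}|\chi|^2.
\end{equation}
This is the counterpart, in a perforated domain, of the approximate corrector in \cite{S15,SZ18}.

\begin{thm}\label{thm-corrector}
For all $c\in\R$, $T\ge1$ and $0<t\le1$,
\begin{equation}\label{corrector}
\|D\chi_T-\psi_p\|^2_{L^2(U_c)}+T^{-2}\|\chi_T\|^2_{L^2(\T^n)}\le C\big\{\rho(c,t)+T^{-2}t^{-2\nu_1}\big\}.
\end{equation}
In particular, if $c\notin\mathcal N$, the left-hand side decays like a negative power of $T$.
\end{thm}

\begin{proof}
Let $\psi^+$ be the field $\psi_p$ at the level $c-t$. Corollary \ref{cor-potential} gives $\chi$ with $D\chi=S_{\delta(t)}\psi^+$ in $U_c$ and $|\chi|\le Ct^{-\nu_1}$. Testing (\ref{chiT}) with $\chi$ and using (\ref{Jensen}), we see that the minimum is at most
\[
\ag{\wA_{c-t}}p\cdot p+Ct+CT^{-2}t^{-2\nu_1}.
\]
By (\ref{orth}) with $\phi=1$, the minimum equals
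\[
\ag{\wA_c}p\cdot p+\int_{U_c}|D\chi_T-\psi_p|_A^2+T^{-2}\|\chi_T\|_{L^2}^2.
\]
Now use (\ref{gap}). For the last assertion take $t=T^{-1/(2\nu_1)}$.
\end{proof}

\section{Convergence rates}

In this section we prove Theorem \ref{main-1}. We first work at a fixed macroscopic frequency $\xi\in\R^d$. Let $\cH(c)$ be the Hilbert space $L^2(\T^n)\times L^2(U_c;\mathbb C^d)$ with the norm
\[
\|(\phi,G)\|^2=\int_{\T^n}|\phi|^2+\int_{U_c}|G|_A^2 .
\]
It contains the unit vector $o=(1,0)$ and the closed subspaces
\[
\begin{aligned}
X_\e(c)&=\big\{(\phi,\,i\xi\phi+\e^{-1}D\phi):\ \phi\in H(U_c)\big\},\\
X_0(c)&=\big\{(\phi,\,i\xi\phi+\psi):\ \phi\in\cI(U_c),\ \psi\in\cV(U_c)\big\}.
\end{aligned}
\]
Let $w_\e$ and $w_0$ be the orthogonal projections of $o$ onto these subspaces. Then $m_0(\xi,c)=\|w_0-o\|^2$, and we define $m_\e(\xi,c)=\|w_\e-o\|^2$. Both numbers lie in $[0,1]$.

Fix $0<t\le1$ and let $S=S_{\delta(t)}$. By (\ref{Jensen}), $S$ maps $\cH(c-t)$ to $\cH(c)$ with norm at most $1+Ct$. It also fixes $o$, and it maps $X_0(c-t)$ into $X_0(c)$. The next lemma shows that, after smoothing, each of the two subspaces is close to the other.

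\begin{lem}\label{lem-angle}
If $w\in X_0(c-t)$, then
\[
\dist\big(Sw,X_\e(c)\big)\le C\e t^{-\nu_1}(1+|\xi|)^2\|w\|.
\]
If $w\in X_\e(c-t)$, the same bound holds for $\dist(Sw,X_0(c))$.
\end{lem}

\begin{proof}
In either case $w=(\phi,i\xi\phi+\psi)$ with $\psi\in\cV(U_{c-t})$ and $\|\psi\|_{L^2(U_{c-t})}\le C(1+|\xi|)\|w\|$. By Corollary \ref{cor-potential}, there is $\chi\in H(U_c)$ with $D\chi=S\psi$ in $U_c$ and $|\chi|\le Ct^{-\nu_1}(1+|\xi|)\|w\|$.

In the first case $DS\phi=0$ in $U_c$. Hence $Sw+\e(\chi,i\xi\chi)$ is the element of $X_\e(c)$ determined by $S\phi+\e\chi$. In the second case $\psi=\e^{-1}D\phi$, so that $S\phi-\e\chi\in\cI(U_c)$. Hence $Sw-\e(\chi,i\xi\chi)\in X_0(c)$.
\end{proof}

For the rest of this section we write $r=t+\e t^{-\nu_1}$.

\begin{lem}\label{lem-fiber}
For all $c\in\R$ and $\xi\in\R^d$,
\begin{gather}
m_0(\xi,c+t)-C(1+|\xi|)^2r\le m_\e(\xi,c)\le m_0(\xi,c-t)+C(1+|\xi|)^2r,\label{sandwich}\\
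\|w_\e-w_0\|^2\le C(1+|\xi|)^2\big\{\rho(c,t)+r\big\}.\label{fiber}
\end{gather}
\end{lem}

\begin{proof}
Put $r'=(1+|\xi|)^2r$. We may assume $r'\le1$, since otherwise the estimates are trivial. Let $w^+$ be the projection of $o$ onto $X_0(c-t)$, and let $w'=Sw^+\in X_0(c)$. By Lemma \ref{lem-angle}, there is $w''\in X_\e(c)$ with $\|w''-w'\|\le Cr'$. Since $w'-o=S(w^+-o)$, we obtain
\begin{equation}\label{competitors}
\max\big\{\|w'-o\|^2,\ \|w''-o\|^2\big\}\le m_0(\xi,c-t)+Cr'.
\end{equation}
This proves the upper bound in (\ref{sandwich}). The lower bound follows in the same way from the second part of Lemma \ref{lem-angle}, applied to $w_\e$ and the levels $c$ and $c+t$.

By orthogonality,
\[
\|w'-w_0\|^2=\|w'-o\|^2-m_0(\xi,c),\qquad\|w''-w_\e\|^2=\|w''-o\|^2-m_\e(\xi,c).
\]
In view of (\ref{competitors}) and (\ref{sandwich}), both quantities are at most $m_0(\xi,c-t)-m_0(\xi,c+t)+Cr'$. Estimate (\ref{fiber}) now follows from (\ref{gap}) and the triangle inequality.
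\end{proof}

Let $e(\theta,c)$ denote the minimum of $\cE^{\theta,c}$, and let $\hat f$ be the unitary Fourier transform of $f$.

\begin{thm}\label{thm-every}
For every $c\in\R$, $\e>0$ and $0<t\le1$, the left-hand side of (\ref{rate-mean}) is bounded by
\[
C\big\{\rho(c,t)+\e t^{-\nu_1}\big\}\|f\|^2_{H^1}.
\]
Moreover,
\begin{equation}\label{mean-energy}
\int_{\T^n}e(\theta,c)\,d\theta=\int_{\R^d}m_\e(\xi,c)\,|\hat f(\xi)|^2\,d\xi.
\end{equation}
\end{thm}

\begin{proof}
The functional $\cE^{\theta,c}(u)$ is jointly lower semicontinuous on $\T^n\times L^2(\R^d)$, because $U_c$ is open. Minimization therefore commutes with integration in $\theta$, and the family $(u_\e^\theta)$ is the unique minimizer of $\int\cE^{\theta,c}(u^\theta)\,d\theta$.

The substitution $u^\theta=[v]_\e^\theta$ preserves $L^2(\R^d\times\T^n)$ norms and transforms this functional into
\[
\int_{\R^d\times U_c}|(\nabla_x+\e^{-1}D)v|_A^2+\int_{\R^d\times\T^n}|v-f|^2.
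\]
After a Fourier transform in $x$, the problem decouples in $\xi$. Thus, for the minimizer, the pair $(v,(\nabla_x+\e^{-1}D)v)$ has Fourier transform $\hat f(\xi)w_\e$, and (\ref{mean-energy}) follows. By (\ref{minimizer}), the pair $(u_0,(I+\Psi)\nabla_xu_0)$ has Fourier transform $\hat f(\xi)w_0$. It remains to multiply (\ref{fiber}) by $|\hat f(\xi)|^2$ and integrate.
\end{proof}

To treat every phase, we once more exchange a translation for a change of level. Put
\[
e_0(c)=\int_{\R^d}m_0(\xi,c)\,|\hat f(\xi)|^2\,d\xi.
\]

\begin{lem}\label{lem-phase}
Suppose that (\ref{irr}) holds and $\|f\|_{H^1}=1$. For every $\theta\in\T^n$, $c\in\R$, $0<t\le1$ and $|h|\le\delta(t)$,
\begin{equation}\label{phase}
|e(\theta,c)-e_0(c)|+\|u_\e^{\theta+h}-u_\e^\theta\|^2_{L^2(\R^d)}\le C\big\{\rho(c,3t)+\e t^{-\nu_1}\big\}.
\end{equation}
\end{lem}

\begin{proof}
Let $u$ be the minimizer of $\cE^{\theta,c-t}$, and note that $e(\theta,c-t)\le\|f\|_{L^2}^2\le1$. Suppose that $\theta'=\theta+\omega z+h$ in $\T^n$, with $|h|\le\delta(t)$. By (\ref{shift}), the function $u(\cdot+\e z)$ is admissible for $\cE^{\theta',c}$. Since $\|f(\cdot+\e z)-f\|_{L^2}\le\min\{2,\e|z|\}$, we have
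\begin{equation}\label{compare}
\cE^{\theta',c}\big(u(\cdot+\e z)\big)\le e(\theta,c-t)+C(t+\e|z|).
\end{equation}
By Lemma \ref{lem-D}(ii), every $\theta'$ has this form with $|z|\le Ct^{-\nu_1}$. Hence $e(\theta',c)\le e(\theta,c-t)+Cr$ for all $\theta$, $\theta'$ and $c$. Integrate this inequality in one of the two phases, and use (\ref{mean-energy}) and (\ref{sandwich}). The result is
\begin{equation}\label{all-energy}
e_0(c+2t)-Cr\le e(\theta,c)\le e_0(c-2t)+Cr\qquad\text{for all }\theta\text{ and }c.
\end{equation}
Together with (\ref{gap}), this bounds the first term in (\ref{phase}).

Next, take $z=0$ in (\ref{compare}). Since the functional is quadratic, (\ref{all-energy}) gives
\[
\|u-u_\e^{\theta+h}\|_{L^2}^2\le\cE^{\theta+h,c}(u)-e(\theta+h,c)\le e_0(c-3t)-e_0(c+2t)+Cr .
\]
The right-hand side is at most $C\{\rho(c,3t)+r\}$. The same bound holds with $h=0$, and the triangle inequality completes the proof.
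\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main-1}]
Let $c\notin\mathcal N$ and let $\beta$ be as in (\ref{good}). Constants may now depend on $c$. We may assume that $\e$ is small and $\|f\|_{H^1}=1$. With $t=\e^{1/(1+\nu_1)}$, we have
\[
\rho(c,3t)+\e t^{-\nu_1}\le C\e^{\gamma_1},\qquad\text{where }\gamma_1=\beta/(1+\nu_1).
\]
By Theorem \ref{thm-every}, the left-hand side of (\ref{rate-mean}) is at most $C\e^{\gamma_1}$.

The Euler--Lagrange equation gives $e(\theta,c)=\int f(f-u_\e^\theta)$, and (\ref{minimizer}) gives $e_0(c)=\int f(f-\ag{u_0})$. By (\ref{phase}), the quadratic form of the symmetric operator $f\mapsto u_\e^\theta-\ag{u_0}$ is bounded by $C\e^{\gamma_1}\|f\|_{H^1}^2$. Polarization yields the $H^{-1}$ estimate in (\ref{rate-all}).

Finally, let $\gamma'=\gamma_1/(2n)$ and $\delta=\e^{\gamma'}$. We write
\[
u_\e^\theta-[u_{0,\delta}]_\e^\theta=\fint_{B(0,\delta)}\big(u_\e^\theta-u_\e^{\theta+h}\big)\,dh+\fint_{B(0,\delta)}\big(u_\e^{\theta+h}-[u_0]_\e^{\theta+h}\big)\,dh.
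\]
For the first term we use (\ref{phase}) with $t=L\delta^\alpha$, noting that $\e t^{-\nu_1}\le\e^{1/2}$. For the second we use the mean-square bound already proved. This gives
\[
\big\|u_\e^\theta-[u_{0,\delta}]_\e^\theta\big\|_{L^2}^2\le C\big\{\delta^{\alpha\beta}+\e^{1/2}+\delta^{-n}\e^{\gamma_1}\big\}\le C\e^{\alpha\beta\gamma'}.
\]
The theorem follows with $\gamma=\alpha\beta\gamma'/2$. For a.e.\ $c$ we may take $\beta=1/(n+1)$, by Lemma \ref{lem-rho}.
\end{proof}

\begin{rmk}\label{rmk-exceptional}
Estimate (\ref{rate-all}) cannot hold at all levels. Let $d=1$ and $A=1$, and suppose that $F$ attains its minimum $c$ only at $0$. Almost every leaf misses this point, so $\wA_c=1$. However, $\Omega_\e^0=\R\setminus\{0\}$ for all $\e$. Thus $u_\e^0$ does not depend on $\e$, and in general it has a jump at the origin.
\end{rmk}

\section{Estimates near the percolation threshold}

This section contains the proof of Theorem \ref{main-3}. Fix an open set $U$, a number $0<\delta\le1$ and a vector $p\in\R^d$, and put
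\[
\Lambda=\big(\ag{\wA_{U^\delta}}p\cdot p\big)^{1/2}\le C|p|,\qquad\delta_1=\delta/4.
\]
We write $X\lesssim Y$ if $X\le C\delta^{-\nu'}Y$ for some exponent $\nu'$ depending only on $n$ and $\tau$.

\begin{lem}\label{lem-smooth}
There exists a real $\chi\in C^\infty(\T^n)$ such that $\|\nabla\chi\|_\infty\lesssim|p|$ and
\begin{equation}\label{smooth}
\sup_{U^{\delta_1}}\big(|p+D\chi|+|\nabla D\chi|\big)+\osc_{U^{\delta_1}}\nabla\chi\lesssim\Lambda.
\end{equation}
\end{lem}

\begin{proof}
Let $\psi_p$ be the minimizing field for the set $U^\delta$. Corollary \ref{cor-potential} provides $\chi_1$ with $|\chi_1|\lesssim|p|$ and $D\chi_1=S_{\delta_1}\psi_p$ in $U^{3\delta_1}$. Then $\|p+D\chi_1\|_{L^2(U^{3\delta_1})}\le C\Lambda$. Hence $\chi_2=S_{\delta_1}\chi_1$ satisfies
\[
\|\nabla\chi_2\|_\infty\lesssim|p|,\qquad\sup_{U^{2\delta_1}}\big(|p+D\chi_2|+|\nabla D\chi_2|\big)\lesssim\Lambda.
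\]
Take $\chi=S_{\delta_1}\chi_2$, and apply Theorem \ref{main-2} to the components of $\nabla\chi_2$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main-3}]
(i) Let $\eta=\delta_1/(n+1)$, so that $M\lesssim1$. Choose a chain $y_0=y,\dots,y_\ell=y+\omega x$ along a leafwise path in $U$. Let $W$ and $Z$ be the spaces associated with the whole chain, and let $s_1,\dots,s_r$ be given by Lemma \ref{lem-returns}(iii).

Let $\chi$ be as in Lemma \ref{lem-smooth}. A translate of the path by $h$, with $|h|<\delta_1$, lies in $U^{\delta_1}$. Hence
\begin{equation}\label{const}
|\nabla\chi(y_i+h)-\nabla\chi(y_j+h)|\lesssim\Lambda\qquad\text{for all }i,j\text{ and }|h|<\delta_1.
\end{equation}
As in (\ref{diff}), this implies that
\begin{equation}\label{const-2}
|\nabla\chi(y_i+h+s_l)-\nabla\chi(y_i+h)|\lesssim\Lambda\qquad\text{if }|h|,\,|h+s_l|<\delta_1.
\end{equation}
We average over the returns and set
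\[
\tilde\chi(y)=\int_{[0,1]^r}\chi(y+t_1s_1+\dots+t_rs_r)\,dt,\qquad q=\nabla\tilde\chi(y_0).
\]
At a point $y_i+h$ with $|h|\le\eta$, the derivative $(s_l\cdot\nabla)\nabla\tilde\chi$ is an average of the differences in (\ref{const-2}). Also $|D\nabla\tilde\chi|\lesssim\Lambda$ there, by (\ref{smooth}). Lemma \ref{lem-returns}(iii) therefore gives $|(z\cdot\nabla)\nabla\tilde\chi|\lesssim\Lambda|z|$ at such points, for all $z\in Z$. By (\ref{const}), $|\nabla\tilde\chi(y_i)-q|\lesssim\Lambda$. It follows that
\[
|\tilde\chi(y_i+z)-\tilde\chi(y_i)-q\cdot z|\lesssim\Lambda\qquad\text{for all }i\text{ and }z\in Z,\ |z|\le\eta.
\]

We sum this estimate over the moves of a closed route, using (\ref{move}). The values of the periodic function $\tilde\chi$ cancel. Hence $|q\cdot k'|\lesssim\Lambda$ for each vector $k'$ of the basis in Lemma \ref{lem-returns}(ii). These are integer vectors of length at most $4M$, and their exterior product has norm at least one. By Cramer's rule,
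\[
|q\cdot w|\lesssim\Lambda|w|\qquad\text{for all }w\in W.
\]
By Lemma \ref{lem-returns}(i), we can write $\omega x=w+w'$ with $w\in W$ and $|w'|\le2M$. Furthermore, $|q|\lesssim|p|$ and $|p+\omega^Tq|\lesssim\Lambda$, by Lemma \ref{lem-smooth}. Therefore
\[
|p\cdot x|\le|p+\omega^Tq|\,|x|+|q\cdot w|+|q\cdot w'|\lesssim\Lambda|x|+|p|,
\]
which is (\ref{width}).

(ii) If $c>c_*$, all leafwise components of $U_c$ are bounded, and so $\wA_c=0$ by Lemma \ref{lem-A}. Let $\delta=\delta(t/2)$. For $U=U_{c_*+t}$ we have $U^\delta\subset U_{c_*+t/2}$, and hence $\Lambda=0$. Taking $p=x/|x|$ in (\ref{width}) gives the bound on the diameters.

The set $U=U_{c_*-t/2}$ has an unbounded leafwise component, and $U^\delta\subset U_{c_*-t}$. Take $p=x/|x|$ in (\ref{width}) and let $|x|\to\infty$ within this component. We obtain $1\lesssim|\ag{\wA_{c_*-t}}|^{1/2}$, as required.

(iii) Recall that
\[
\wA^{\,\lambda}p\cdot p=\inf_{\phi\in C^\infty(\T^n)}\int_{\T^n}e^{\lambda F}|p+D\phi|_A^2 .
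\]
Restricting the integral to $U_{c_*-1/\lambda}$ gives $\wA^{\,\lambda}\ge e^{\lambda c_*-1}\ag{\wA_{c_*-1/\lambda}}$. The lower bound now follows from (ii).

For the upper bound, apply Lemma \ref{lem-smooth} with $U=U_{c_*+2/\lambda}$ and $\delta=\delta(1/\lambda)$. Then $\Lambda=0$, so $p+D\chi=0$ in $U$. Outside $U$ we have $e^{\lambda F}\le e^{\lambda c_*+2}$ and $|p+D\chi|\lesssim|p|$. Testing with $\phi=\chi$ completes the proof.
\end{proof}

\end{document}
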